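# One interpolation lemma suffices: list recovery of folded Reed–Solomon codes with constant list size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kopparty, Ron-Zewi, Saraf and Wootters proved that folded Reed–Solomon codes are efficiently list-recoverable up to capacity with constant list size. The known proofs of their full theorem use two algebraic results: the Guruswami–Wang interpolation theorem and the Guruswami–Kopparty subspace design theorem. We observe that when the first is stated for input lists that are subspaces, the second is just the contrapositive of its error-free case. This gives a proof from scratch of about one page, including the algorithm, with no Wronskians, determinants or root multiplicities. Two short complements give the best known list size and the corresponding theorem for multiplicity codes.

## 1. The theorem and its known proofs

Let $\gamma$ generate $\mathbb F_q^*$, and let $a_1,\dots,a_n\in\mathbb F_q^*$ be such that the $sn$ points $\gamma^ha_i$, $0\le h<s$, are distinct. Let $P_d$ be the space of polynomials over $\mathbb F_q$ of degree at most $d$. The *folded Reed–Solomon code* [GR] encodes $f\in P_d$ by the $n$ symbols
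$$f[i]=\big(f(a_i),f(\gamma a_i),\dots,f(\gamma^{s-1}a_i)\big)\in\mathbb F_q^s .$$
For a subspace $W\subseteq P_d$, write $W[i]=\{f[i]:f\in W\}$.

Fix $\varepsilon>0$, and put $R=d/(sn)$ and $\rho=R+\varepsilon$. Given sets $S_1,\dots,S_n\subseteq\mathbb F_q^s$ of size $\ell$, list recovery from a $1-R-\varepsilon$ fraction of errors asks for
$$\mathcal L=\{f\in P_d:\ f[i]\in S_i\text{ for at least }\rho n\text{ indices }i\}.$$
We assume $\rho\le1$, since otherwise $\mathcal L$ is empty. In particular $d<sn\le q-1$.

**Theorem 1.** *Suppose $s\ge4\ell/\varepsilon^2$, and put*
$$\tau=\Big\lceil\frac{2\rho}{\varepsilon}\ln\frac{4\ell}{\varepsilon}\Big\rceil,\qquad L=2(\ell/\rho)^\tau .$$
*Then $|\mathcal L|\le L$. A randomized algorithm outputs $\mathcal L$ with probability at least $0.99$ in time $L\cdot\mathrm{poly}(\log q,s,n)$.*

Since $\rho\ge\varepsilon$ and $\rho\ln(\ell/\rho)\le1+\ln\ell$, we have
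$$L\le(4\ell/\varepsilon)^{1+2(1+\ln\ell)/\varepsilon}.$$
Theorem 1 therefore contains the main theorem of Kopparty, Ron-Zewi, Saraf and Wootters [KRSW, Theorem 3.1]. That theorem assumes $s\ge16\ell/\varepsilon^2$ and gives list size $(\ell/\varepsilon)^{O(\frac1\varepsilon\log\frac\ell\varepsilon)}$, in time polynomial in this bound and in $\log q,s,d,n$. Theorem 1 also contains Tamo's sharper bound $(\ell/\varepsilon)^{O((1+\log\ell)/\varepsilon)}$ [T].

The constant $4$ is absorbed by the $O(\cdot)$ when $\ell/\varepsilon\ge2$. In the remaining case $\varepsilon>1/2$ and $\ell=1$, so any two members of $\mathcal L$ agree at more than $d$ points, and $|\mathcal L|\le1$.

### Previous proofs

The proof in [KRSW] has three ingredients.

- **(A) Interpolation** [GW]. One can compute a space of dimension $O(\ell/\varepsilon)$ containing $\mathcal L$.
- **(B) Subspace design** [GK]. If $\dim W=k\le s$, then
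$$\sum_i\dim\{g\in W:g[i]=0\}\le \frac{kd}{s-k+1}.$$
The proof forms the folded Wronskian determinant of a basis of $W$, shows that it is nonzero, and compares its degree with the multiplicities of its roots.
- **(C) Pruning.** Guessing a few random symbols isolates any given member of $\mathcal L$ with constant probability.

Tamo [T] streamlined (C), and Garg, Harsha, Kumar, Saptharishi and Shankar [GHKSS] simplified it further for $\ell=1$. Using only (A) and the minimum distance, Tamo obtains list size $(\ell/\varepsilon)^{4\ell/\varepsilon}$. This is exponential in $\ell$, and he uses (B) to reach the full theorem.

Goyal and Guruswami [GG] improve the algorithm by weighted pruning, again using (A) and (B). They also show that (B) implies the existence of the space in (A), but computing that space still requires interpolation.

The best known combinatorial bounds are $O(1/\varepsilon)$ for $\ell=1$, due to Chen and Zhang [CZ], and $(\ell/\rho)^{O(\rho/\varepsilon)}$ in general, due to Brakensiek, Chen, Dhar and Zhang [BCDZ]. Both use (B), and the latter also uses a discrete Brascamp–Lieb inequality.

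### What is new

Every previous proof of the full theorem that I know needs (A), (B) and (C). **The proof below removes the separate argument for (B) without lengthening the other two.** We state (A) with subspaces as input lists, and with a hypothesis only on their *total* dimension. We then feed a space $W$ its own projections $W[i]$ as input lists. If these were too small, (A) would place $W$ inside a space of smaller dimension than $W$. That contradiction is the whole proof of (B).

The other ideas in Section 2 are known. Lemma 2 is proved by the linear interpolation method of Vadhan [V] and Guruswami–Wang [GW]. Step 3 is the pruning of [KRSW], averaged over the agreement set as in [T]. It was also known that the last step of the Guruswami–Wang argument shows the folded Wronskian to be nonzero (see [GXY, §1]). That route still goes on to count the roots of the determinant with multiplicity.

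Section 2 is the complete proof of Theorem 1 and relies on no cited result. Sections 3 and 4 are optional complements.

## 2. The proof

**Lemma 2.** *Let $1\le k\le s$ and $0\le t\le n$ be integers, and put $m=s-k+1$. Let $U_1,\dots,U_n\subseteq\mathbb F_q^s$ be subspaces with*
$$\sum_i\dim U_i<k\,(t-d/m).\tag{1}$$
*Then one can compute, in time $\mathrm{poly}(\log q,s,n)$, a subspace $V\subseteq P_d$ with $\dim V<k$ that contains every $f\in P_d$ such that $f[i]\in U_i$ for at least $t$ indices $i$.*

*Proof.* We seek polynomials $A_0,\dots,A_{k-1}$ of degree less than $mt-d$, not all zero, such that
$$\sum_{j<k}A_j(\gamma^ha_i)\,y_{h+j}=0\qquad\text{for all }i,\quad 0\le h<m,\quad (y_0,\dots,y_{s-1})\in U_i .$$
It suffices to impose this on a basis of each $U_i$. That gives $m\sum_i\dim U_i$ homogeneous linear equations in $k(mt-d)$ unknowns. By (1), Gaussian elimination finds a nonzero solution. Put
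$$\Lambda f=\sum_{j<k}A_j(X)f(\gamma^jX),\qquad V=\{f\in P_d:\Lambda f=0\}.$$

If $f[i]\in U_i$, then $\Lambda f$ vanishes at the $m$ points $\gamma^ha_i$, $0\le h<m$. If this happens for $t$ indices, then $\Lambda f$ has $mt$ distinct roots and degree less than $mt$. Hence $f\in V$.

To bound $\dim V$, let $e=\max_j\deg A_j$, and let $c_j$ be the coefficient of $X^e$ in $A_j$. If $f\in V$ is monic of degree $b$, then the coefficient of $X^{e+b}$ in $\Lambda f$ is $\sum_jc_j\gamma^{jb}$. So $\gamma^b$ is a root of the nonzero polynomial $\sum_{j<k}c_jZ^j$. Since $\gamma^0,\dots,\gamma^d$ are distinct, the nonzero members of $V$ have fewer than $k$ different degrees. Thus $\dim V<k$. ∎

**Proof of Theorem 1.** Put $r=\lfloor2\ell/\varepsilon\rfloor+1$ and $\sigma=\rho-\varepsilon/2$. We use Lemma 2 only with $k\le r$. Then $m\ge s-2\ell/\varepsilon\ge(1-\varepsilon/2)s>0$. Also $\sigma(1-\varepsilon/2)\ge\sigma-\varepsilon/2=R$, so $d/m\le\sigma n$. Hence (1) holds whenever
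$$\sum_i\dim U_i<k\,(t-\sigma n).\tag{2}$$

*Step 1: apply the lemma to the input.* Take $U_i=\operatorname{span}S_i$, $k=r$ and $t=\lceil\rho n\rceil$. Then (2) holds because $\ell n<r\varepsilon n/2$. We obtain a space $V\supseteq\mathcal L$ with $\dim V\le2\ell/\varepsilon$.

*Step 2: apply the lemma to subspaces of its output.* For every subspace $W\subseteq V$ and every $T\subseteq[n]$,
$$\sum_{i\in T}\dim W[i]\ \ge\ (|T|-\sigma n)\dim W.\tag{3}$$
Otherwise (2) holds with $k=\dim W\ge1$, $t=|T|$, $U_i=W[i]$ for $i\in T$, and $U_i=0$ for $i\notin T$. The lemma then places $W$ inside a space of dimension less than $\dim W$, which is absurd.

*Step 3: guess $\tau$ symbols.* A *trial* picks $\tau$ pairs $(i_j,y_j)$ independently and uniformly from the $n\ell$ pairs $(i,y)$ with $y\in S_i$. It then solves the linear system
$$g\in V,\qquad g[i_j]=y_j\quad(1\le j\le\tau),$$
and outputs the solution if there is exactly one.

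Fix $f\in\mathcal L$, and let $T=\{i:f[i]\in S_i\}$. With probability $(|T|/(n\ell))^\tau\ge(\rho/\ell)^\tau$, we have $y_j=f[i_j]$ for all $j$. Condition on this event. The $i_j$ are then independent and uniform in $T$, and the solution set is $f+W_\tau$, where
$$W_0=V,\qquad W_j=\{g\in W_{j-1}:g[i_j]=0\}.$$
We have $\dim W_j=\dim W_{j-1}-\dim W_{j-1}[i_j]$. By (3), each step therefore multiplies the expected dimension by at most $\sigma n/|T|\le1-\varepsilon/(2\rho)$. So
$$\Pr[W_\tau\ne0]\le\mathbb E\dim W_\tau\le\frac{2\ell}{\varepsilon}\,e^{-\varepsilon\tau/(2\rho)}\le\frac12 .$$

Thus a trial outputs each $f\in\mathcal L$ with probability at least $\frac12(\rho/\ell)^\tau=1/L$. These events are disjoint, so $|\mathcal L|\le L$.

The algorithm computes $V$, runs $\lceil L\ln(100L)\rceil$ trials, and keeps the outputs that have at least $\rho n$ agreements. It misses each $f\in\mathcal L$ with probability at most $1/(100L)$, so it returns $\mathcal L$ with probability at least $0.99$. Since $\ell$, $\tau$ and $\ln L$ are at most polynomial in $s$, the running time is as stated. ∎

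**Remark.** Running Step 2 with $T=[n]$, and with (1) in place of (2), gives
$$\sum_i\dim W[i]\ge kn-\frac{kd}{s-k+1}$$
for every $W\subseteq P_d$ of dimension $k\le s$. This is exactly (B), with no loss in the constants.

## 3. Complement: the best known list size

Inequality (3) also yields the combinatorial bound of [BCDZ].

**Theorem 3.** *If $s\ge4\ell/\varepsilon^2$, then $|\mathcal L|\le(\ell/\rho)^{2\rho/\varepsilon}$.*

We follow their entropy approach, which uses the discrete Brascamp–Lieb inequality of [CDKSY] in entropic form [CC]. The proof of that inequality in [BCDZ] is a double induction that perturbs the weights until a critical subspace appears. We give a single short induction instead, which uses only submodularity. The choice of a subspace of least slope is borrowed from Harder–Narasimhan filtrations. Below, $\mathbb E_i$ denotes the average over $i\in[n]$.

**Lemma 4.** *Let $K_1,\dots,K_n$ be subspaces of a finite vector space $V$, and let $0\le c\le1$. Suppose that*
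$$\mathbb E_i\dim\big(W/(W\cap K_i)\big)\ge c\dim W\qquad\text{for every subspace }W\subseteq V.$$
*Let $h$ be a nonnegative function on the subspaces of $V$ that is submodular, meaning that $h(K)+h(K')\ge h(K\cap K')+h(K+K')$. Then $\mathbb E_i\,h(K_i)\ge c\,h(0)$.*

*Proof.* We induct on $\dim V$. The case $V=0$ holds because $c\le1$. Otherwise choose $W\subsetneq V$ minimizing $\lambda=h(W)/\operatorname{codim}W$, and put $h'=h-\lambda\operatorname{codim}$. Then $h'$ is nonnegative and submodular, and $h'(W)=0$. Hence
$$h'(K_i)=h'(K_i)+h'(W)\ge h'(K_i\cap W).$$
The induction hypothesis, applied inside $W$ to the subspaces $K_i\cap W$, now gives $\mathbb E_i\,h'(K_i)\ge c\,h'(0)$. Adding $\lambda$ times the assumed inequality $\mathbb E_i\operatorname{codim}K_i\ge c\dim V$ finishes the proof. ∎

*Proof of Theorem 3.* Assume $N=|\mathcal L|\ge1$, and let $F$ be uniform on $\mathcal L$. Take $V$ and $\sigma$ from Section 2. For a subspace $K\subseteq V$, let $h(K)$ be the entropy of the random coset $F+K$. This function is submodular: the cosets $F+K$ and $F+K'$ jointly determine $F+(K\cap K')$, and each of them determines $F+K+K'$.

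By (3) with $T=[n]$, Lemma 4 applies to $K_i=\{g\in V:g[i]=0\}$ with $c=1-\sigma$. It gives $\mathbb E_iH(F[i])\ge(1-\sigma)\ln N$. Writing $p_{iy}=\Pr[F[i]=y]$, we get
$$\sigma\ln N\ \ge\ \mathbb E_iH(F\mid F[i])\ =\ \mathbb E_i\sum_yp_{iy}\ln(Np_{iy}).$$
Every term on the right is nonnegative, because $Np_{iy}$ is an integer (we take $0\ln0=0$). Keep only the $n\ell$ terms with $y\in S_i$, and put $\mu=\mathbb E_i\sum_{y\in S_i}p_{iy}\ge\rho$. Convexity of $x\ln(Nx)$ gives $\sigma\ln N\ge\mu\ln(N\mu/\ell)$. Therefore
$$\ln(N\rho/\ell)\le\ln(N\mu/\ell)\le(\sigma/\rho)\ln N .$$
Since $1-\sigma/\rho=\varepsilon/(2\rho)$, the theorem follows. ∎

## 4. Complement: multiplicity codes

Now let $a_1,\dots,a_n\in\mathbb F_q$ be any distinct points, and redefine
$$f[i]=\big(f^{(0)}(a_i),\dots,f^{(s-1)}(a_i)\big),$$
where $f^{(j)}$ is the $j$th Hasse derivative. Define $\rho\le1$ and $\mathcal L$ as before. Let $p$ be the characteristic of $\mathbb F_q$, and put $\kappa=\lceil(d+1)/p\rceil$.

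**Theorem 5.** *Suppose $s\ge4\ell/\varepsilon^2$ and $p>2\ell/\varepsilon$. Then the conclusions of Theorem 1 hold for this code with*
$$\tau=\Big\lceil\frac{2\kappa\rho}{\varepsilon}\ln\frac{4\kappa\ell}{\varepsilon}\Big\rceil .$$

*Proof.* Following the $q$-dimension of [KRSW], let $\operatorname{rk}W$ be the number of residues modulo $p$ among the degrees of the nonzero members of $W\subseteq P_d$. It is monotone in $W$, and $\dim W\le\kappa\operatorname{rk}W$.

We claim that for $k\le p$, Lemma 2 holds with the conclusion $\operatorname{rk}V<k$. Use $\Lambda f=\sum_{j<k}A_jf^{(j)}$, with the same degree bounds on the $A_j$. For each $y$ in a basis of $U_i$, impose the $m$ linear conditions
$$(X-a_i)^m\ \Big|\ \Lambda\Big(\sum_{h<s}y_h(X-a_i)^h\Big).$$
The same count gives a nonzero solution. The operator $\Lambda$ maps multiples of $(X-a_i)^s$ to multiples of $(X-a_i)^m$. So $f[i]\in U_i$ implies $(X-a_i)^m\mid\Lambda f$, and $t$ such indices force $\Lambda f=0$.

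Let $e=\max_j(\deg A_j-j)$, and let $c_j$ be the coefficient of $X^{e+j}$ in $A_j$. If $f$ is monic of degree $b$ and $\Lambda f=0$, then the coefficient of $X^{e+b}$ gives $\sum_jc_j\binom bj=0$. Since $k\le p$, the expression $\sum_{j<k}c_j\binom Zj$ is a nonzero polynomial over $\mathbb F_q$ of degree less than $k$. So $b$ lies in one of fewer than $k$ residue classes, which proves the claim.

As $r\le p$, Step 1 now gives $\operatorname{rk}V\le2\ell/\varepsilon$, and hence $\dim V\le2\kappa\ell/\varepsilon$. Step 2, with $k=\operatorname{rk}W$, gives (3) with $\operatorname{rk}W$ on the right. In Step 3, each guess therefore multiplies the expected dimension by at most $1-\varepsilon/(2\kappa\rho)$. The rest is unchanged. ∎

For $d<p$ we have $\kappa=1$, and Theorem 5 contains [KRSW, Theorem 4.1].

For the whole-field codes of [KRSW, Theorem 4.4], we have $n=q=p>s>16\ell/\delta^2$ and $d<(1-\delta)sq$, so $\kappa\le s$. Taking $\varepsilon=\delta/2$ gives list size $(2\ell)^{O_\delta(s\log s)}$ at error fraction $\delta/2$. For fixed $\delta$ and $\ell\ge2$, this matches the list size they obtain at error fraction below $1/(2s)$. Their applications to local list recovery are not treated here.
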